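\documentclass[11pt]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,citecolor=blue,linkcolor=red]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\orb}{\mathcal{O}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\mf}{\mathfrak}
\newcommand{\cut}{\backslash\!\!\backslash}
\newcommand{\ssm}{\smallsetminus}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\vol}{vol}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}

\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\title[Transverse surfaces, trees, and hyperbolic geometry]{Transverse surfaces, dual trees, and hyperbolic geometry: a short proof of the Huang--Taylor bounds}
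\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a surface $S$ almost transverse to a pseudo-Anosov flow on a closed hyperbolic $3$--manifold $M$, Huang and Taylor showed that the stable and unstable multicurves of $S$ bound the volume and circumference of $M$ from below and detect short geodesics. We give a shorter and more elementary proof. It also removes their hypothesis of finite core complexity and makes the additive error logarithmic.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $\phi$ be a pseudo-Anosov flow on a closed oriented hyperbolic $3$--manifold $M$, and let $S\subset M$ be a closed connected surface almost transverse to $\phi$. If $S$ is a fiber, then its curve graph $\C(S)$ is known to carry information about the volume \cite{Br2}, circumference \cite{APT} and short geodesics \cite{Mi1} of $M$. If $S$ is not a fiber, then the foliations induced on $S$ by the stable and unstable foliations of $\phi$ have closed leaves. These form the \emph{stable and unstable multicurves} $c^s$ and $c^u$. Huang and Taylor \cite{HT} discovered that the relative position of $c^s$ and $c^u$ constrains the same three features of $M$. This paper gives a short proof of their theorems.

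\subsection*{Results}

Let $N=M\cut S$ be the cut manifold. The flow enters $N$ along $\partial_-N$ and leaves along $\partial_+N$, and we identify both with $S$. The error terms in \cite{HT} depend on the \emph{core complexity} $\mf c(N)$. This is $0$ if an essential annulus joins $\partial_-N$ to $\partial_+N$. Otherwise it is the least value of $-\chi(\Sigma)$ for a properly embedded surface $\Sigma$ that meets both $\partial_\pm N$ and is transverse to a dynamic blowup of $\phi$, and it is infinite if there is no such surface.

We use a smaller quantity that does not involve the flow. Put
\[
\mf e_\pm=\min\{|\chi(F)| : F\subset N \text{ is an essential surface meeting }\partial_\pm N\},
\]
and $\mf e(N)=\max\{\mf e_+,\mf e_-\}$. Then $\mf e(N)$ is always finite, and $\mf e(N)\le\mf c(N)$ (Proposition~\ref{prop:complexity}).

\begin{thm}[Volume and circumference]\label{A}
Let $M$, $\phi$ and $S$ be as above, with $S$ not a fiber. There is $k_S\ge1$, depending only on $\chi(S)$, such that with
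\[
k_N=k_S+12\log_2\bigl(1+\mf e(N)\bigr)
\]
we have
\begin{enumerate}
\item $d_{\C(S)}(c^s,c^u)\le k_S\cdot\vol(M)+k_N$, and
\item $d_{\C(S)}(c^s,c^u)\le k_S\cdot\ell_M(\gamma)+k_N$ for every closed geodesic $\gamma$ that intersects $S$ essentially.
\end{enumerate}
\end{thm}

As in \cite{HT}, the condition on $\gamma$ means that it meets the image of every map homotopic to the inclusion of $S$.

\begin{thm}[Short curves]\label{B}
In the same setting, for each $\epsilon>0$ there is $K=K(\epsilon,\chi(S))$ with the following property. If a proper essential subsurface $Y\subset S$ satisfies
\[
d_{\C(S)}(c^{s/u},\partial Y)\ge k_N
\quad\text{and}\quad
d_{\C(Y)}(c^s,c^u)\ge K+2k_N,
\]
then $\ell_M(\partial Y)\le\epsilon$.
\end{thm}

Both statements remain true when $k_N$ is increased. Replacing $\mf e(N)$ by $\mf c(N)$ therefore gives the two main theorems of \cite{HT}.

\subsection{Connections to the literature}

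The only earlier proof we know of is the one in \cite{HT}. The sequel \cite{HT2} gives a cohomological condition that ensures $\mf c(N)<\infty$. We keep the overall plan of \cite{HT}, which is to find curves of bounded length near $c^s$ and $c^u$, and we use its notion of a principal curve.

That proof splits into two cases. When $N$ has essential annuli, it aligns them with the flow and applies JSJ theory and Thurston's theorem that only windows break. Otherwise it spins a transverse surface into one of infinite type and studies the laminations induced there. It concludes using DeBlois's bound on homotopies \cite{DB}, Brock's estimate of pants distance \cite{Br1}, and Lipschitz sweepouts \cite{APT}. None of these tools is needed here. Beyond textbook material, we rely on the known shape of the shadow of $S$ in the orbit space, the density of closed orbits, and the existence of pleated surfaces. For Theorem~\ref{B} we also quote the same theorem of Minsky as \cite{HT} does.

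Several devices are borrowed. The projections of Section~\ref{sec:int} have properties modeled on Behrstock's inequality \cite{Be} and the axioms of Bestvina--Bromberg--Fujiwara \cite{BBF}. The cancellation over triangles used there is the one behind the quasimorphisms of Rolli \cite{Ro} and Hull--Osin \cite{HO}. The resulting bound is analogous to those of Gabai \cite{Ga} and Ichihara \cite{Ic} for degeneracy slopes on a torus. Lemma~\ref{lem:fellow} is a weak form of Thurston's uniform injectivity \cite{Th}. Its pigeonhole proof is adapted from the appendix of \cite{BMNS} and from \cite[Section 5]{HT}. Following a path in $\C(S)$ by pleated surfaces is an idea of Minsky \cite{Mi2}.

\subsection{Proof strategy and outline of paper}

Section~\ref{sec:principal} selects components $c_+\subset c^u$ and $c_-\subset c^s$ and compares $\mf e$ with $\mf c$. The proof then has three steps.

In Section~\ref{sec:int} we use the flow to project $\wt N$ to the tree dual to $c_+$. A count of triangles shows that each curve of $\partial F\cap\partial_+N$ meets $c_+$ at most $3|\chi(F)|+3$ times, for \emph{every} essential surface $F$. The surface is never put in any special position with respect to the flow.

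In Section~\ref{sec:geom} we show that two pleated surfaces that follow one another for a long time share a curve of bounded length. This one lemma handles annuli, long boundary curves, and interpolation. It yields a coarse path of bounded length curves from $c_+$ to $c_-$.

In Section~\ref{sec:end} we count the curves on this path. The same count bounds both volume and circumference.

\section{Background}

\subsection{Flows and orbit spaces}\label{sec:flows}

We refer to \cite{BM,FM,LMT} for the facts in this subsection. From now on $\phi$ denotes the minimal dynamic blowup transverse to $S$. Let $G=\pi_1(M)$ act on $\wt M=\HH^3$, and let $\Theta\colon\wt M\to\orb$ be the projection to the orbit space. Then $\orb$ is a plane with stable and unstable singular foliations, which are transverse away from singular points and blowup segments. A \emph{slice} is a properly embedded line in a leaf. The intersection of two slices is connected or empty.

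The stable and unstable leaves through a singular point together form a properly embedded \emph{singular tree}. It has one vertex, or finitely many if the orbit was blown up. The edges around a vertex are alternately \emph{incoming} and \emph{outgoing}: their orbits are asymptotic to the vertex orbit in forward and backward time, respectively. A compact edge is outgoing at one end and incoming at the other.

Call a connected open subset of $\orb$ \emph{convex} if its intersection with each stable slice is connected or empty. Charts for the stable foliation give each point arbitrarily small convex neighborhoods.

Since $M$ is atoroidal, its pseudo-Anosov flows are transitive \cite{Mo}, so they and their blowups have dense closed orbits. In particular some closed orbit crosses $S$, and $N$ is connected.

\subsection{Planes and their shadows}

The surface $S$ is incompressible. We call the components of its preimage in $\wt M$ \emph{planes}, and write $G_P\cong\pi_1(S)$ for the stabilizer of a plane $P$. Each plane separates $\wt M$ into a part \emph{below} it and a part \emph{above} it, and an orbit crosses it at most once, going upward. Hence $\Theta$ identifies $P$ with an open set $\Omega(P)$, its \emph{shadow}. By compactness of $S$, an orbit that misses $P$ stays a definite distance from $P$.

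\begin{theorem}[{\cite{CLR,Fe}, \cite[Sections 7 and 8]{LMT}}]\label{th:shadow}
Suppose that $S$ is not a fiber. Then $c^s$ and $c^u$ are nonempty essential multicurves. Each component of the frontier of $\Omega(P)$ is a slice whose stabilizer in $G_P$ is infinite cyclic. The slice is stable if its orbits lie below $P$, and unstable if they lie above $P$.
\end{theorem}

No frontier slice separates two others, so a foliation chart meets only finitely many of each type. Thus $\orb\ssm\Omega(P)$ is a locally finite union of disjoint closed half-planes, which we call the \emph{caps} of $P$. A cap is \emph{lower} or \emph{upper} according to the side of $P$ on which its orbits lie. The next fact is well known, and we include a proof that covers blowups.

\begin{lemma}\label{lem:convex}
Shadows are convex.
\end{lemma}

\begin{proof}
Otherwise a stable slice $\ell$ passes from $\Omega(P)$ into a cap $Z$ and comes back. As $\ell\cap\partial Z$ is connected, $\ell$ touches $\partial Z$ without crossing it. This can happen only in a singular tree, at least two of whose edges must then branch off $\partial Z$ into $\Omega(P)$. Take two consecutive such edges. By alternation at the vertices between them, one is incoming at its endpoint on $\partial Z$ and the other is outgoing. Both contain orbits that cross $P$. So the first endpoint is an orbit above $P$ and the second is an orbit below $P$, although they lie in the same cap.
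\end{proof}

Fix a lift $\wt N\subset\wt M$ of $N$. Its boundary is a union of planes, and we call those covering $\partial_+N$ \emph{ceilings}. An orbit that leaves $\wt N$ never returns, so distinct ceilings have disjoint shadows.

\subsection{Curve graphs}

We follow the conventions of \cite{MM} and \cite{HT}. The distance between two multicurves is the diameter of their union, and $d_{\C(Y)}$ is the diameter of the union of their projections to $\C(Y)$. The projection of a multicurve has diameter at most $3$ \cite[Section 2]{MM}.

For $1\ne g\in\pi_1(S)$ and a simple curve $s$, the geometric intersection number $i(g,s)$ is the translation length of $g$ on the tree dual to the lifts of $s$. For any simple curves $s,s'$ we have
\begin{equation}\label{eq:hempel}
d_{\C(S)}(s,s')\le 4+2\log_2\bigl(1+i(g,s)\bigr)+2\log_2\bigl(1+i(g,s')\bigr).
\end{equation}
For simple $g$ this follows from Hempel's bound $d\le 2+2\log_2 i$ for intersecting curves \cite{He}. In general, realize $g,s,s'$ by geodesics and replace $g$ by an embedded subloop. This loop is essential and crosses $s$ and $s'$ no more often than $g$ does.

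\section{Principal curves and essential surfaces}\label{sec:principal}

\subsection{Principal curves}

We recall a construction from \cite[Section 3.1]{HT}. A component $c_0$ of $c^u$ is a closed transversal to the flow within an unstable leaf. It is therefore a core curve of an annular half-leaf, whose orbits spiral backward onto a closed orbit $\omega$. A multiple of $\omega$ is homotopic into $S$, and all crossings of $S$ are positive, so $\omega$ misses $S$. Hence $S$ meets the compact annulus between $\omega$ and $c_0$ in finitely many core curves. Let $c_+\subset c^u$ be the one nearest $\omega$. Then $\omega$ and the backward orbits from $c_+\subset\partial_+N$ make up the image of a compact annulus in $N$.

Each lift $\wt c$ of $c_+$ to a ceiling bounds a lift of this annulus, which we call its \emph{strip}. The strip consists of the backward orbits from $\wt c$ and one lift of $\omega$. It meets $\partial\wt N$ only in $\wt c$. Since the annulus is compact, the strips form a locally finite family.

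Reversing the flow gives a curve $c_-\subset c^s$. Every statement below about $c_+$ and $\partial_+N$ has a counterpart for $c_-$ and $\partial_-N$.

\subsection{Essential surfaces}

By an \emph{essential surface} we mean a connected orientable properly embedded surface $F\subset N$, other than a disk, that has nonempty boundary and is incompressible and boundary incompressible. We use the following standard consequence of the loop theorem, applied to the double of $F$ in the double of $N$:
\begin{itemize}
\item[(E)] each lift $\wt F\subset\wt N$ is simply connected, and its boundary lines lie in pairwise distinct planes.
\end{itemize}

In the definition of $\mf c(N)$, transversality of $\Sigma$ means that $\Sigma\cup\partial N$ can be smoothed to a branched surface transverse to the flow with no \emph{disk of contact}. Such a disk lies in $\partial N$, is bounded by a curve of $\partial\Sigma$, and is on the one-sheeted side of that curve. It is understood that $\Sigma$ has no boundary parallel components, since otherwise small disks could be added indefinitely. This is automatic for connected $\Sigma$.

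The following is \cite[Lemma 3.6]{HT}, with a different proof.

\begin{lemma}\label{lem:incompressible}
A connected surface $\Sigma\subset N$ that is transverse in this sense is $\pi_1$--injective.
\end{lemma}

\begin{proof}
Here we use the orbit space of the blowup transverse to $\Sigma$. A component $\wh\Sigma$ of the preimage of $\Sigma$ separates $\wt N$, so $\Theta$ is injective on it. Let $\delta$ be a simple closed curve in the interior of $\wh\Sigma$, let $\Delta\subset\orb$ be the disk bounded by $\Theta(\delta)$, and put $\Sigma_0=\wh\Sigma\cap\Theta^{-1}(\Delta)$. It suffices to show that $\Sigma_0$ is a disk.

Choose a point $q\in\Sigma$ on a closed orbit. The lifts of that orbit form a closed discrete subset of $\orb$, so $\Sigma_0$ contains only finitely many lifts of $q$. Every point of $\wh\Sigma$ is within bounded distance in $\wh\Sigma$ of a lift of $q$, and the frontier $\delta$ of $\Sigma_0$ is compact. Hence $\Sigma_0$ is a compact planar surface.

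Suppose it has a second boundary circle. This bounds a disk $\Delta'$ in a plane of $\partial\wt N$, and $\Theta(\Sigma_0)$ misses the interior of $\Theta(\Delta')$. So $\Delta'$ lies on the one-sheeted side of its boundary and projects to a disk of contact, a contradiction.
\end{proof}

\begin{proposition}\label{prop:complexity}
We have $\mf e(N)<\infty$ and $\mf e(N)\le\mf c(N)$.
\end{proposition}

\begin{proof}
Let $F$ be a connected orientable incompressible surface that meets $\partial_+N$ and is not boundary parallel. We claim that $\mf e_+\le-\chi(F)$. Some proper arc of $F$ starts on $\partial_+N$ and cannot be homotoped into $\partial N$ rel endpoints. This is clear if $F$ also meets $\partial_-N$. In general it holds because an incompressible surface homotopic into $\partial N$ rel boundary is boundary parallel \cite[Section 5]{Wa}.

A boundary compression cuts this arc into proper arcs of the new surface. The first of these that is not homotopic into $\partial N$ starts on $\partial_+N$. The component containing it is incompressible, is not a disk, and has larger Euler characteristic than $F$. Repeating, we reach an essential surface, which proves the claim.

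The claim applies to an essential annulus joining $\partial_-N$ to $\partial_+N$. By Lemma~\ref{lem:incompressible}, it also applies to a component of any $\Sigma$ in the definition of $\mf c(N)$. As $\Sigma$ has no disk or sphere components, $\mf e_+\le\mf c(N)$.

Finally, the kernel of $H_1(\partial_+N;\mathbb Q)\to H_1(N;\mathbb Q)$ is isotropic, so some curve in $\partial_+N$ survives. By duality it has nonzero algebraic intersection with some connected oriented incompressible surface, and the claim gives $\mf e_+<\infty$. The same arguments apply to $\mf e_-$.
\end{proof}

\section{Intersection bounds from dual trees}\label{sec:int}

All that we need from the dynamics is contained in the next statement.

\begin{proposition}\label{prop:int}\leavevmode
\begin{enumerate}
\item Let $P$ be a ceiling. If $1\ne g\in G_P$ has a nontrivial power that preserves another plane of $\partial\wt N$, then $i(g,c_+)=0$.
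\item If $F$ is an essential surface and $\alpha$ is a component of $\partial F\cap\partial_+N$, then $i(\alpha,c_+)\le3|\chi(F)|+3$.
\end{enumerate}
\end{proposition}

For a ceiling $P$, let $T_P$ be the tree dual to the lifts of $c_+$ in $P$, with edges of length one. We will define a map $\rho_P\colon\wt N\to T_P$ that records where a point arrives when it flows up to $P$. It will be constant on each cap, where the orbits never arrive.

Identify $P$ with $\Omega(P)$, and let $\orb_P$ be the union of $\Omega(P)$ and the lower caps. This is the open set of orbits having a point below $P$, so it contains $\Theta(\wt N)$. The strip of a lift $\wt c\subset P$ projects to $\wt c$ together with one further point, which lies on the boundary of a lower cap $Z$. We say that $\wt c$ \emph{ends on} $Z$. We make two observations.
\begin{itemize}
\item These projected strips are closed in $\orb_P$ and form a locally finite family there. Indeed, a small transversal below $P$ can meet an orbit of such a strip only within the strip itself.
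\item At most one lift ends on a given cap $Z$. Indeed, the stabilizer in $G_P$ of such a lift lies in the cyclic stabilizer of $\partial Z$, whereas distinct lifts of a simple curve have stabilizers that intersect trivially.
\end{itemize}
Consequently $\partial Z$ has a connected open collar in $\Omega(P)$ that meets no lift of $c_+$, apart from the one ending on $Z$ if there is one.

Now define $\rho_P\colon\orb_P\to T_P$. Send each lift of $c_+$ to the midpoint of its edge, and each complementary region in $\Omega(P)$ to its vertex. Send a lower cap $Z$ to the midpoint for the lift ending on $Z$ or, if there is no such lift, to the vertex whose region contains the collar. In both cases the collar maps within distance $1/2$ of $\rho_P(Z)$. We also write $\rho_P$ for $\rho_P\circ\Theta$ on $\wt N$. These maps are not continuous, but they are equivariant: $\rho_{gP}(gx)=g\rho_P(x)$ for $g\in\pi_1(N)$.

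\begin{lemma}\label{lem:small}
If $U\subset\orb_P$ is convex and misses all lifts of $c_+$ in $P$, then $\diam\rho_P(U)\le1$.
\end{lemma}

\begin{proof}
If $U$ misses $\Omega(P)$, it lies in a single cap. Otherwise $U\cap\Omega(P)$ is connected. To see this, join two of its points by a path in $U$. For each of the finitely many caps $Z$ on the path, replace the part between the first and last visits to $Z$ by an arc of the interval $U\cap\partial Z$, and push that arc into $\Omega(P)$.

Thus $U\cap\Omega(P)$ maps to a single vertex $v$. If $U$ meets a cap $Z$, then it meets the collar of $\partial Z$, and so $d(\rho_P(Z),v)\le1/2$.
\end{proof}

\begin{lemma}[Projections]\label{lem:proj}\leavevmode
\begin{itemize}
\item[(a)] If $P'\ne P$ is a plane of $\partial\wt N$, then $\diam\rho_P(P')\le1$.
\item[(b)] Three points of $\wt N$ have pairwise distinct images under $\rho_P$ for at most one ceiling $P$.
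\item[(c)] Two points of $\wt N$ have images at distance greater than $1$ under $\rho_P$ for only finitely many ceilings $P$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) An orbit through a lift of $c_+$ in $P$ meets no other plane of $\partial\wt N$. So Lemma~\ref{lem:small} applies to the convex set $\Omega(P')$.

(b) Let $P,P'$ be distinct ceilings. The connected set $\Omega(P')$ misses $\Omega(P)$, so it lies in a cap $Z$ of $P$. The connected set $\orb\ssm Z$ then misses $\Omega(P')$, so it lies in a cap $Z'$ of $P'$. Hence $\orb=Z\cup Z'$. Two of the three points lie over the same one of these caps, and they are identified by $\rho_P$ or by $\rho_{P'}$.

(c) A compact neighborhood of a point $x$ in $\wt N$ meets only finitely many strips, and its image in $\orb$ contains a convex neighborhood of $\Theta(x)$. By Lemma~\ref{lem:small}, $x$ has a neighborhood whose $\rho_P$--image has diameter at most $1$ for all but finitely many $P$. So the two given points are the ends of a chain $x_0,\dots,x_n$ such that, for all but finitely many $P$, consecutive points have images at distance at most $1$. By (b), after excluding finitely many more $P$, the sequence $\rho_P(x_j)$ takes at most two values. Its first and last terms are then at distance at most $1$.
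\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:int}]
(1) By Lemma~\ref{lem:proj}(a), a nontrivial power of $g$ preserves a bounded subset of $T_P$. So $g$ has translation length zero.

(2) Choose a lift $\wt F\subset\wt N$ and a boundary line $\wt\alpha$ over $\alpha$. Let $P$ be the ceiling containing $\wt\alpha$, and let $a$ generate the stabilizer of $\wt\alpha$ in $\pi_1(F)$. By (E), we have $\pi_1(F)\cap G_P=\langle a\rangle$. We may assume that $k=i(\alpha,c_+)$ is positive. Following $\rho_P$ by the nearest point projection to the axis of $a$ in $T_P$ gives a function
\[
h\colon\wt F\to\R\qquad\text{with}\qquad h(ax)=h(x)+k.
\]

Let $\psi\colon\R\to\R$ be the odd function with $\psi(r)=\max\{r-1,0\}$ for $r\ge0$. For $r,r'\ge0$ we have $0\le\psi(r+r')-\psi(r)-\psi(r')\le1$. Hence, if $r_1+r_2+r_3=0$, then
\begin{equation}\label{eq:psi}
|\psi(r_1)+\psi(r_2)+\psi(r_3)|\le1,
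\end{equation}
and the left side vanishes when some $r_j$ is zero.

Triangulate $F$, allowing identifications, with one vertex on each boundary component and no other vertices. The number of triangles is
\[
t=|\partial F|+2|\chi(F)|\le3|\chi(F)|+2.
\]
Give an edge of $\wt F$ running from $x$ to $y$ the weight $\psi(h(y)-h(x))$. This descends to a $1$--cochain $\eta$ on the cover $\wh F=\wt F/\langle a\rangle$.

For a cell $\sigma$ of $\wt F$, the cells of $\wh F$ with the same image in $F$ are represented by the translates $g\sigma$, one for each coset $\langle a\rangle g$ in $\pi_1(F)$. Distinct cosets give distinct ceilings $g^{-1}P$, and the vertices of $g\sigma$ project to $T_P$ just as those of $\sigma$ project to $T_{g^{-1}P}$. The three parts of Lemma~\ref{lem:proj} now give the following.
\begin{itemize}
\item By (a) and (E), $\eta$ vanishes on all boundary edges of $\wh F$ except the loop $\wt\alpha/\langle a\rangle$, where its value is $k-1$.
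\item By (b), each triangle of $F$ has at most one lift $\tau$ to $\wh F$ with $\eta(\partial\tau)\ne0$.
\item By (c), $\eta$ is nonzero on only finitely many edges.
\end{itemize}
Sum $\eta(\partial\tau)$ over the coherently oriented triangles of $\wh F$. The interior edges cancel, and \eqref{eq:psi} gives $k-1\le t$.
\end{proof}

\section{Geometric arguments: fellow traveling pleated surfaces}\label{sec:geom}

\subsection{Standard tools}\label{sec:tools}

There is $B=B(\chi(S))$ such that, in any hyperbolic metric $X$ on $S$, every point lies on an essential simple loop of length at most $B$. (Enlarge a disk about the point until it touches itself.) We call a simple curve $s$ \emph{bounded on} $X$ if $\ell_X(s)\le B$. For such $s$, the collar lemma gives $C=C(\chi(S))$ with
\begin{equation}\label{eq:collar}
i(g,s)\le C\cdot\ell_X(g)\qquad\text{for all }g\ne1.
\end{equation}

A point of very small injectivity radius lies deep inside a Margulis tube \cite{BrM}. So for each $r>0$ there is $\epsilon(r)\in(0,1)$, independent of $M$, with the following property. If a nontrivial element of $G$ moves $y\in\HH^3$ less than $\epsilon(r)$, then all elements moving $y$ at most $r$ lie in one cyclic subgroup. At any other point, packing bounds the number of elements moving it at most $r$. Hence there is $n(r)$, independent of $M$, such that
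\begin{itemize}
\item[(M)] the elements of $G$ moving a given point at most $r$ lie in a union of at most $n(r)$ cyclic subgroups.
\end{itemize}

Let $F\subset M$ be a compact orientable $\pi_1$--injective surface with $\chi(F)<0$, and take a multicurve on $F$ that includes $\partial F$. By Thurston's construction \cite{CEG}, there are a hyperbolic metric on $F$ with geodesic boundary and a $1$--Lipschitz map $F\to M$, homotopic to the inclusion, that takes the geodesic representative of each component to a closed geodesic of the same length. We say that this \emph{pleated surface} \emph{realizes} the multicurve. Unless we say otherwise, $F=S$.

A pleated surface $f\colon X\to M$ lifts, for each plane $P$, to a $G_P$--equivariant $1$--Lipschitz map $f_P\colon P\to\HH^3$, where $P$ carries the metric lifted from $X$. If $a\in G_P$ represents a realized curve, then $f_P$ maps the axis of $a$ in $P$ isometrically onto its axis in $\HH^3$.

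\subsection{Bounded curves}

\begin{lemma}[Fellow travelers]\label{lem:fellow}
There are $\delta,R,L>0$, depending only on $\chi(S)$, with the following property. Let $f\colon X\to M$ and $f'\colon X'\to M$ be pleated surfaces, and let $P,P'$ be planes, possibly equal. Suppose that $x\colon[0,R]\to P$ and $x'\colon[0,R]\to P'$ are unit speed geodesics, mapped isometrically by $f_P$ and $f'_{P'}$, such that
\[
d\bigl(f_P(x(t)),f'_{P'}(x'(t))\bigr)\le\delta\qquad\text{for all }t.
\]
Then some nontrivial $g\in G_P$ and $g'\in G_{P'}$ lie in a common cyclic subgroup of $G$ and satisfy $\ell_X(g)\le L$ and $\ell_{X'}(g')\le L$.
\end{lemma}

\begin{proof}
Put $\delta=\epsilon(B+2)/10$ and $y(t)=f_P(x(t))$. Suppose first that a nontrivial element moves some $y(t)$ less than $10\delta$. Choose nontrivial $g\in G_P$ and $g'\in G_{P'}$ that move $x(t)$ and $x'(t)$, respectively, at most $B$. Both move $y(t)$ at most $B+2$, so they lie in a common cyclic subgroup.

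Otherwise $x$ and $x'$ project to points of injectivity radius at least $\delta$ in $X$ and $X'$. By area, the set of such points in either surface is covered by $q=q(\chi(S))$ balls of radius $\delta$. Put $R=q^2$. There are integers $0\le t_1<t_2\le R$ at which $x$ projects to the same ball of $X$ and $x'$ projects to the same ball of $X'$. So there are $g\in G_P$ and $g'\in G_{P'}$ with
\[
d(gx(t_1),x(t_2))\le2\delta\quad\text{and}\quad d(g'x'(t_1),x'(t_2))\le2\delta.
\]
The points $gy(t_1)$ and $g'y(t_1)$ are within $2\delta$ and $4\delta$ of $y(t_2)$. Thus $g^{-1}g'$ moves $y(t_1)$ at most $6\delta$, and so $g=g'$. This element is nontrivial because $d(y(t_1),y(t_2))\ge1$. Its length on both surfaces is at most $R+1$. Take $L=\max\{B,R+1\}$.
\end{proof}

\begin{proposition}\label{prop:bounded}
There is $A=A(\chi(S))\ge1$ such that the following hold with $D=A+4\log_2(1+\mf e(N))$.
\begin{enumerate}
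\item If pleated surfaces $X,X'$ realize a common curve, and $s,s'$ are bounded on $X,X'$ respectively, then $d_{\C(S)}(s,s')\le A$.
\item There are curves $\alpha_\pm$ such that $d_{\C(S)}(c_\pm,s)\le D$ whenever $s$ is bounded on a pleated surface realizing $\alpha_\pm$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Apply Lemma~\ref{lem:fellow} with $P=P'$ along an axis of the common curve. The resulting $g,g'$ generate a cyclic subgroup of $G_P$, whose generator has length at most $L$ on both $X$ and $X'$. Now use \eqref{eq:collar} and \eqref{eq:hempel}.

(2) Write $\mf e=\mf e(N)$. Let $F$ be an essential surface with $|\chi(F)|\le\mf e$ and with a boundary component $\alpha=\alpha_+$ on $\partial_+N$. Let $X$ realize $\alpha$. By \eqref{eq:collar} and \eqref{eq:hempel}, it suffices to find $1\ne g\in\pi_1(S)$ with
\begin{equation}\label{eq:goal}
i(g,c_+)\le3(1+\mf e)\quad\text{and}\quad\ell_X(g)\le L'(1+\mf e),
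\end{equation}
where $L'$ depends only on $\chi(S)$. Choose a lift $\wt F\subset\wt N$ and a boundary line $\wt\alpha$ over $\alpha$, lying in a ceiling $P$. By the \emph{axis} of a boundary line of $\wt F$ we mean the axis in $\HH^3$ of its stabilizer in $\pi_1(F)$.

Suppose that the axes of $\wt\alpha$ and of another boundary line $\wt\beta$ have unit speed segments of length $R$ that stay within $\delta$ of one another. By (E), $\wt\beta$ lies in a plane $P'\ne P$ of $\partial\wt N$. Apply Lemma~\ref{lem:fellow} to $X$ and to a pleated surface realizing the curve covered by $\wt\beta$. We obtain $g\in G_P$ with $\ell_X(g)\le L$ and with a nontrivial power in $G_{P'}$. Proposition~\ref{prop:int}(1) gives $i(g,c_+)=0$, so \eqref{eq:goal} holds.

Now suppose there is no such $\wt\beta$. Then $F$ is not an annulus, since the two boundary lines of an annulus have the same axis. So we may pleat $F$, and the lifted map takes each boundary line isometrically onto its axis. There is $w=w(\delta,R)>0$ such that any two disjoint geodesics of $\HH^2$ at distance at most $2w$ stay within $\delta$ along segments of length $R$. Therefore all other boundary lines of $\wt F$ are more than $2w$ from $\wt\alpha$, and $\alpha$ has an embedded collar of width $w$ in $F$. Comparing areas,
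\[
\ell_X(\alpha)=\ell_M(\alpha)=\ell_F(\alpha)\le\frac{2\pi|\chi(F)|}{\sinh w}.
\]
By Proposition~\ref{prop:int}(2), \eqref{eq:goal} holds with $g=\alpha$. The curve $\alpha_-$ is found symmetrically.
\end{proof}

\section{Endgame: proofs of Theorems A and B}\label{sec:end}

\subsection{Volume and circumference}

We first check that curves crossing both $c_+$ and $c_-$ remain distinct in $M$.

\begin{lemma}\label{lem:distinct}
Let $s,s'$ be simple curves on $S$ with $i(s,c_+)>0$ and $i(s,c_-)>0$. If $s$ and $s'$ are conjugate in $G$ into the same cyclic subgroup, then they are isotopic in $S$.
\end{lemma}

\begin{proof}
Represent the curves by $g,g'\in G_P$. Then $g^p=u(g')^qu^{-1}$ for some $u\in G$ and $p,q\ne0$, so $g^p$ preserves $P$ and $uP$. Suppose that $uP\ne P$. Then $g^p$ preserves the first plane $P'$ after $P$ on the way to $uP$, and $P,P'$ bound a common lift of $N$. Proposition~\ref{prop:int}(1) and its counterpart give $i(s,c_+)=0$ if $P'$ is below $P$, and $i(s,c_-)=0$ if it is above. Both are excluded, so $u\in G_P$. Simple curves with conjugate nontrivial powers in $\pi_1(S)$ are isotopic.
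\end{proof}

\begin{proposition}\label{prop:count}
Suppose that $E\subset M$ meets the image of every pleated surface and is covered by $m$ balls of radius $1$. Then, with $n=n(B+2)$,
\[
d_{\C(S)}(c^s,c^u)\le An\cdot m+2D+A+2.
\]
\end{proposition}

\begin{proof}
Choose curves $\alpha_+=a_0,a_1,\dots,a_r=\alpha_-$, with $r\ge1$, such that consecutive ones are disjoint or equal. For $1\le j\le r$, let $X_j$ be a pleated surface realizing $a_{j-1}\cup a_j$. Let $s_j$ be an essential simple loop of length at most $B$ through a point of $X_j$ that maps into $E$.

Put $d=d_{\C(S)}(c_+,c_-)$. By Proposition~\ref{prop:bounded}, the sequence $d_{\C(S)}(c_+,s_j)$ begins at or below $D$, ends at or above $d-D$, and has steps of size at most $A$. So it takes at least $(d-2D)/A-1$ distinct values strictly between $D$ and $d-D$. Choose one curve $s_j$ for each of these values. The chosen curves are pairwise nonisotopic. They intersect both $c_+$ and $c_-$, being at distance greater than $1$ from each.

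In $M$, each chosen curve is freely homotopic to a loop of length at most $B+2$ based at the center of one of the $m$ balls. By (M), it is conjugate into one of at most $nm$ cyclic subgroups. By Lemma~\ref{lem:distinct}, no two of the curves are conjugate into the same subgroup. Hence $(d-2D)/A-1\le nm$. Finally, $d_{\C(S)}(c^s,c^u)\le d+2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
Fix a Margulis constant $\mu<1$, and let $v$ be the volume of a ball of radius $\mu/2$ in $\HH^3$. For (1), let $E$ be the set of points of $M$ with injectivity radius at least $\mu/2$. The components of $M\ssm E$ have cyclic fundamental group, so $E$ meets every pleated surface. A maximal $\mu$--separated subset of $E$ shows that we may take $m\le\vol(M)/v$. For (2), take $E=\gamma$ and $m\le\ell_M(\gamma)+1$. Both inequalities follow from Proposition~\ref{prop:count} with
\[
k_S=An(1+1/v)+3A+3.\qedhere
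\]
\end{proof}

\subsection{Short curves}

We use the following result of Minsky \cite[Theorem B]{Mi1}. Given $S$, $\epsilon$ and $B$, there is $K>0$ such that the following holds for every discrete faithful representation $\pi_1(S)\to\mathrm{PSL}_2(\mathbb C)$ and every proper essential subsurface $Y$. If the simple curves of length at most $B$ project to a set of diameter at least $K$ in $\C(Y)$, then $\partial Y$ has length at most $\epsilon$. (Minsky uses the arc and curve graph of $Y$, which affects only the value of $K$.)

\begin{proof}[Proof of Theorem~\ref{B}]
Our choice of $k_S$ gives $k_N\ge3D+3$. By Proposition~\ref{prop:bounded}(2), there are curves $s_\pm$ with $\ell_M(s_\pm)\le B$ and $d_{\C(S)}(c_\pm,s_\pm)\le D$.

Every curve within distance $D$ of $c_+$ has nonempty projection to $Y$, since otherwise $d_{\C(S)}(c^u,\partial Y)\le D+2<k_N$. Projecting $c^u$ and the edges of a geodesic from $c_+$ to $s_+$ gives $d_{\C(Y)}(c^u,s_+)\le3+3D\le k_N$. Likewise $d_{\C(Y)}(c^s,s_-)\le k_N$. Hence $d_{\C(Y)}(s_+,s_-)\ge K$, and Minsky's theorem applied to $\pi_1(S)<G$ gives $\ell_M(\partial Y)\le\epsilon$.
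\end{proof}

\section{An application}

Huang and Taylor observe that the flows transverse to a fixed finite depth foliation have nearby stable multicurves \cite[Section 7.1]{HT}. The curves $\alpha_\pm$ above are chosen from the topology of $N$ alone. So Proposition~\ref{prop:int}(2) and Hempel's bound give the same conclusion without a foliation.

\begin{corollary}
Let $S\subset M$ be a closed connected cooriented surface that is not a fiber. There are curves $\alpha_\pm$ on $S$ such that, for every pseudo-Anosov flow positively almost transverse to $S$, both $d_{\C(S)}(c^u,\alpha_+)$ and $d_{\C(S)}(c^s,\alpha_-)$ are at most $3+2\log_2(3\mf e(N)+3)$.
\end{corollary}

\end{document}
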